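\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}^3(c)}
\newcommand{\Id}{\mathrm{Id}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[CMC disks spanning a circle and their Euclidean cousins]{Constant mean curvature disks spanning a circle in $\mathbb S^3$ or $\mathbb H^3$ and their Euclidean cousins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of L\'opez's theorem that an immersed constant mean curvature disk
spanning a circle in $\mathbb S^3$ or $\mathbb H^3$ is embedded and totally umbilical. The main
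step is to apply Wirtinger's inequality to the boundary of the Lawson cousin of the disk in $\R^3$.
\end{abstract}

\maketitle

\section{Introduction}

H.~Hopf showed that round spheres are the only constant mean curvature immersions of the
$2$-sphere in $\R^3$ \cite{Hop83}. In 1984, R.~Gulliver and R.~Kusner asked whether constant mean
curvature disks spanning a circle must also be umbilical \cite{Bro86}. Two proofs that they must
appeared in 2026, one by J.~M.~Espinar \cite{Esp26} and one by D.~Maximo and I.~Nunes \cite{MN26}.

Shortly afterwards R.~L\'opez \cite{Lop26} settled the problem in the sphere and in hyperbolic
space, where the answer was known for stable disks \cite{ALP99} and, in $\mathbb H^3$, for
$|H|\le1$ \cite{Lop99}. Our purpose is to give a simpler proof of his theorem. Let
$\mathbb M^3(1)=\mathbb S^3$ and $\mathbb M^3(-1)=\mathbb H^3$.

\begin{theorem}[L\'opez]\label{thm:A}
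Let $M$ be a smooth closed disk, let $c=\pm1$, and let $x\colon M\to\M$ be a smooth immersion of
constant mean curvature $H$ that maps $\partial M$ diffeomorphically onto a circle $\Gamma$.
Then $x$ is an embedding, and its image is a closed disk with boundary $\Gamma$ in a totally
umbilical surface of mean curvature $H$.
\end{theorem}

The proof in \cite{Lop26} adapts that of \cite{MN26}. It integrates five closed one-forms
attached to Killing fields and compares the signed areas and the energies of two resulting plane
curves. In $\mathbb H^3$ the two curves contribute with opposite signs. A further estimate of
Fourier coefficients is then needed for $|H|>1$, and the range $|H|\le1$ is quoted from earlier work.

We argue as follows. If $c+H^2\ge0$, adding a suitable constant to the principal curvatures of $M$
gives an isometric immersion of $M$ in $\R^3$, its Lawson cousin \cite[\S12]{Law70}. The flux
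formula shows that the boundary of the cousin has the same total squared curvature as a Euclidean
circle of the same length. By Wirtinger's inequality it is a circle, and this forces
$\partial M$ to consist of umbilical points. The sign of $c$ plays no role. In the remaining range,
$c=-1$ and $|H|<1$, it is enough to examine the maximum of one linear function on $M$. In this way
we obtain the following statement, with no restriction on $H$.

\begin{theorem}\label{thm:B}
If $x$ is as in Theorem~\ref{thm:A}, then every point of $\partial M$ is umbilical.
\end{theorem}

Theorem~\ref{thm:A} then follows from the holomorphy of the Hopf differential, as in
\cite{MN26,Lop26}, and from a covering argument.

The method closest to ours is Espinar's. The idea that the flux places a curve built from a Lawson
cousin in the equality case of a sharp energy inequality is due to him
\cite[Lemma~3.1 and Remark~3.2]{Esp26}. He passes from $\R^3$ to the conjugate minimal cousin in
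$\mathbb S^3$, and a quaternionic change of frame turns its boundary into a path between antipodal
points. A.~Bueno \cite{Bue26} has extended that method to the homogeneous spaces with
four-dimensional isometry group, a class that excludes $\mathbb S^3$ and $\mathbb H^3$. What we add
is to use the correspondence towards $\R^3$ and without conjugation. The relevant curve is then
the boundary of the cousin itself, and neither quaternions nor a change of frame are required.
For $c=-1$ and $|H|<1$, where the result is that of \cite{Lop99}, our argument is an algebraic form
of the familiar combination of barriers and flux; compare \cite[\S4.2]{Bue26}.

Section~\ref{sec:prelim} sets up the boundary equations and proves the flux formula and
Wirtinger's inequality. Theorems~\ref{thm:B} and~\ref{thm:A} are proved in
Sections~\ref{sec:B} and~\ref{sec:A}. Only classical surface theory is assumed.

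\section{Preliminaries}\label{sec:prelim}

We regard $\M$ as the quadric $\langle X,X\rangle=c$ in $\R^4$, with $X_0>0$ if $c=-1$, where
\[
\langle X,Y\rangle=cX_0Y_0+X_1Y_1+X_2Y_2+X_3Y_3
\]
in the standard basis $E_0,\dots,E_3$. We give $M$ the induced metric and identify its tangent
vectors with their images in $\R^4$. If $N$ is a unit normal and $A=-dN$ is the shape operator, then
$\operatorname{tr}A=2H$ and
\begin{equation}\label{eq:laplace}
\Delta x=2HN-2c\,x .
\end{equation}
Neither theorem depends on the choice of $N$.

Let $2\pi r$ be the length of $\Gamma$. Up to an isometry of $\M$, the boundary is parametrized by
arc length as
\[
x(\ell)=\big(a,\ r\cos(\ell/r),\ r\sin(\ell/r),\ 0\big),\qquad \ell\in\R/2\pi r\mathbb Z,
\]
with $a$ constant. Denoting $d/d\ell$ by a prime, the unit tangent $t=x'$ satisfies
\begin{equation}\label{eq:t}
t=r^{-1}(0,-x_2,x_1,0),\qquad t'=-r^{-2}(0,x_1,x_2,0),\qquad t''=-r^{-2}\,t .
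\end{equation}
Let $\nu$ be the inward unit conormal, let $k_g$ be the geodesic curvature of $\partial M$, and put
$k_n=\langle At,t\rangle$ and $\tau=\langle At,\nu\rangle$. A boundary point is umbilical exactly
when $k_n=H$ and $\tau=0$ there. The Darboux equations are
\begin{equation}\label{eq:darboux}
t'=-c\,x+k_g\nu+k_nN,\qquad \nu'=-k_g\,t+\tau N,\qquad N'=-k_n\,t-\tau\nu .
\end{equation}
Since $\langle t',t'\rangle=r^{-2}$,
\begin{equation}\label{eq:norm}
c+k_g^2+k_n^2=r^{-2}.
\end{equation}
Differentiating $k_g=\langle t',\nu\rangle$ and $k_n=\langle t',N\rangle$, and using only
\eqref{eq:darboux} and the fact that $t''$ is parallel to $t$, we get
\begin{equation}\label{eq:tau}
k_g'=\tau k_n,\qquad k_n'=-\tau k_g .
\end{equation}

The next lemma is the standard flux formula. It is equivalent to \cite[Lemma~2.5(a)]{Lop26}, and
the determinant identity in the proof is also used in that paper.

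\begin{lemma}[Flux formula]\label{lem:flux}
$\displaystyle\int_{\partial M}(k_n-H)\,d\ell=0$.
\end{lemma}

\begin{proof}
If $(u,v,w)$ is an orthonormal basis of $T_x\M$ with $\det(x,u,v,w)=1$, then
\begin{equation}\label{eq:minor}
u_1v_2-u_2v_1=\det(E_0,u,v,E_3)=x_0w_3-x_3w_0 ,
\end{equation}
because $E_0\equiv x_0\,x+c\,w_0\,w$ and $E_3\equiv c\,x_3\,x+w_3\,w$ modulo $u$ and $v$.

Orient $M$ so that $(t,\nu)$ is positive. Reversing $N$ changes the sign of both $k_n$ and $H$, so
we may assume that $\det(x,e_1,e_2,N)=1$ for positive orthonormal frames $(e_1,e_2)$ of $M$.
Apply \eqref{eq:minor} to $(e_1,e_2,N)$ on $M$ and to $(N,t,\nu)$ on $\partial M$. With
\eqref{eq:t}, this gives
\[
x_0N_3-x_3N_0=(dx_1\wedge dx_2)(e_1,e_2),\qquad x_0\nu_3-x_3\nu_0=N_1t_2-N_2t_1=-r\,k_n .
\]
By Green's identity, \eqref{eq:laplace} and Stokes' theorem,
\[
r\int_{\partial M}k_n\,d\ell=\int_M(x_0\Delta x_3-x_3\Delta x_0)
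=2H\int_M dx_1\wedge dx_2=2\pi r^2H .\qedhere
\]
\end{proof}

\begin{lemma}[Wirtinger's inequality]\label{lem:wirt}
If $T\colon\R/2\pi r\mathbb Z\to\R^3$ is smooth and has mean zero, then
$\int(|T'|^2-r^{-2}|T|^2)\,d\ell\ge0$, and equality implies $T''=-r^{-2}T$.
\end{lemma}

\begin{proof}
Write $T=\sum_{m\ne0}T_me^{im\ell/r}$. The integral equals
$\frac{2\pi}{r}\sum_{m\neq0}(m^2-1)|T_m|^2$, which vanishes only if $T_m=0$ for $|m|\ge2$.
\end{proof}

\section{Proof of Theorem~\ref{thm:B}}\label{sec:B}

We distinguish two cases according to the sign of $c+H^2$.

\begin{proposition}\label{prop:cousin}
If $c+H^2\ge0$, then $k_n=H$ and $\tau=0$ along $\partial M$.
\end{proposition}

\begin{proof}
By hypothesis the equation
\begin{equation}\label{eq:delta}
\delta^2+2H\delta=c
\end{equation}
has a real root $\delta$, and $\delta\neq0$ because $c\ne0$. The self-adjoint tensor
$\tilde A=A+\delta\,\Id$ satisfies the Codazzi equation, since $A$ does. Moreover
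\[
\det\tilde A=\det A+2H\delta+\delta^2=\det A+c ,
\]
which is the Gauss curvature of $M$. Thus $\tilde A$ satisfies the Gauss and Codazzi equations of a
surface in $\R^3$. As $M$ is simply connected, Bonnet's fundamental theorem of surface theory gives
an isometric immersion $y\colon M\to\R^3$ with shape operator $\tilde A$. This is the Lawson cousin.
It is smooth up to the boundary: identifying $M$ with the closed unit disk, one obtains $y$ by
solving the linear Gauss--Weingarten system along the radii.

Let $T=y'$ be the unit tangent of the curve $y|_{\partial M}$. This curve is closed, so $T$ has mean
zero. Its Darboux equations are \eqref{eq:darboux} with $(c,k_g,k_n,\tau)$ replaced by
$(0,k_g,k_n+\delta,\tau)$. Hence, by \eqref{eq:norm} and \eqref{eq:delta},
\begin{equation}\label{eq:key}
|T'|^2=k_g^2+(k_n+\delta)^2=r^{-2}+2\delta\,(k_n-H).
\end{equation}
Since $|T|=1$, the flux formula says that $T$ gives equality in Lemma~\ref{lem:wirt}. Therefore
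\[
T''=-r^{-2}\,T .
\]
It follows that $|T'|^2=-\langle T,T''\rangle=r^{-2}$, and so $k_n=H$ by \eqref{eq:key}. It also
follows that \eqref{eq:tau} applies to $y$, so that $k_g'=\tau(k_n+\delta)$. Subtracting
$k_g'=\tau k_n$ leaves $\delta\tau=0$, and hence $\tau=0$.
\end{proof}

\begin{remark}
In $\mathbb S^3$ even Lemma~\ref{lem:flux} can be dispensed with. By \eqref{eq:key} and
Lemma~\ref{lem:wirt}, $\delta\int_{\partial M}(k_n-H)\,d\ell\ge0$ for both roots of \eqref{eq:delta},
and for $c=1$ these have opposite signs.
\end{remark}

\begin{remark}
For $c=0$ and $H\ne0$, equation \eqref{eq:delta} still has the nonzero root $\delta=-2H$. With the
Euclidean flux formula, the same proof gives the boundary step of the theorem of Espinar and of
Maximo and Nunes.
\end{remark}

\begin{proposition}\label{prop:small}
If $c=-1$ and $|H|<1$, then $k_n=H$ and $\tau=0$ along $\partial M$.
\end{proposition}

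\begin{proof}
Choose $N$ so that $H\ge0$, and suppose that $k_n>H$ at some $p\in\partial M$. Then
$-k_n(p)<H<k_n(p)$, so by continuity there is $\theta\in(0,\pi)$ with
$k_n(p)\cos\theta-k_g(p)\sin\theta=H$. Define a constant vector and a function on $M$ by
\[
V=H\,x(p)+\cos\theta\,N(p)-\sin\theta\,\nu(p),\qquad f=-\langle x,V\rangle .
\]
By \eqref{eq:darboux} and the choice of $\theta$, the vector $V$ is orthogonal to $t(p)$ and $t'(p)$,
hence to $E_1$ and $E_2$. So $f$ is constant on $\partial M$, with value $f(p)=H$. Since
$df_p(\nu)=\sin\theta>0$, the maximum $m$ of $f$ is greater than $H$ and is attained at an interior
point $q$.

As $df_q=0$, we have $V=m\,x(q)+b\,N(q)$ for some $b\in\R$. Then
$b^2-m^2=\langle V,V\rangle=1-H^2$, and therefore
\[
m^2-H^2b^2=(1-H^2)(m^2-H^2)>0 .
\]
Since $m>0$, \eqref{eq:laplace} gives $\Delta f(q)=2(m-Hb)>0$, which is impossible at an interior
maximum.

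Thus $k_n\le H$ on $\partial M$, and Lemma~\ref{lem:flux} yields $k_n=H$. Finally,
$k_g^2=r^{-2}+1-H^2>0$ by \eqref{eq:norm}, so the second equation in \eqref{eq:tau} gives $\tau=0$.
\end{proof}

The two propositions cover all values of $c$ and $H$, and Theorem~\ref{thm:B} follows.

\section{Proof of Theorem~\ref{thm:A}}\label{sec:A}

Recall that the Hopf differential $Q$ is the $(2,0)$-part of the second fundamental form. Its zeros
are the umbilical points, and by the Codazzi equation it is holomorphic when $H$ is constant
\cite{Hop83}. Extend the metric of $M$ slightly beyond $\partial M$, and take a conformal coordinate
$z$ on a small disk $U$ around a boundary point. Write $Q=\varphi\,dz^2$ on $U\cap M$ and set
$\varphi=0$ on $U\setminus M$. By Theorem~\ref{thm:B}, $\varphi$ is continuous on $U$. It is
holomorphic off a smooth arc, hence on all of $U$ by Morera's theorem, and it vanishes on an open
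set. By the identity theorem $Q$ vanishes on $U\cap M$, and then on $M$. Thus $A=H\,\Id$ everywhere.

Consequently the vector $W=N+Hx$ is constant, and $x$ takes values in
\[
\Sigma=\{X\in\M:\langle X,W\rangle=cH\}.
\]
This surface has unit normal $W-HX$, so it is totally umbilical with mean curvature $H$. If
$c+H^2>0$, it is a round sphere, and we put $\hat\Sigma=\Sigma$. Otherwise it is a horosphere, an
equidistant surface or a totally geodesic plane, and we let $\hat\Sigma$ be its one-point
compactification. In every case $\hat\Sigma$ is a topological sphere, which $\Gamma$ divides into two
closed disks. The conormal $\nu$ is tangent to $\Sigma$ and normal to $\Gamma$, so by continuity it
points into the same disk $D$ all along $\Gamma$. Let $D^*$ be the other disk.

As in \cite[\S4.1]{Bue26}, we close up $M$ with the complementary disk. Attaching $D^*$ to $M$ by the
diffeomorphism $x|_{\partial M}$ produces a closed connected surface $\hat M$. Let
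$F\colon\hat M\to\hat\Sigma$ be equal to $x$ on $M$ and to the inclusion on $D^*$. Away from
$\partial M$, the map $F$ is a local homeomorphism because $x$ is an immersion. The same is true at
$p\in\partial M$, because $x$ maps a neighbourhood of $p$ in $M$ homeomorphically onto a neighbourhood
of $x(p)$ in $D$. Since $\hat M$ is compact, $F$ is a covering map, and since $\hat\Sigma$ is simply
connected, $F$ is a homeomorphism. Hence $x$ is an embedding with image $D$. In particular
$D\subset\Sigma$, and the proof is complete. \qed

\end{document}
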